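\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sol}{SOL}
\DeclareMathOperator{\csur}{csur}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs of the Polylogarithmic Bounds for\\
Min-cost (Bipartite) Perfect Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar, Chiplunkar and Kaplan proved that Min-cost Perfect Matching with Delays (MPMD) and its bipartite version (MBPMD) admit randomized $O(\log n)$-competitive algorithms on every $n$-point metric space. We give a short proof of this theorem, with one algorithm and one analysis for both problems. After the usual embedding into a tree, requests climb towards the root according to a random periodic timetable which is fixed in advance, and they are matched when they meet. Since the timetable ignores the input, the analysis reduces to a calculation with just two requests. It uses no counters, phases or potential functions.

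We also give a short proof of the lower bounds of Azar et al., in the stronger form due to Ashlagi et al.: $\Omega(\log n/\log\log n)$ for MPMD and $\Omega(\sqrt{\log n/\log\log n})$ for MBPMD.
\end{abstract}

\section{Introduction}

A platform which pairs up its users, such as a chess server, can often find a better partner for a user by making her wait. Emek, Kutten and Wattenhofer \cite{EKW} modeled this tradeoff by the online problem of Min-cost Perfect Matching with Delays (MPMD). When the users are of two kinds, such as drivers and passengers, one gets Min-cost \textit{Bipartite} Perfect Matching with Delays (MBPMD).

\textbf{Problem definition (informal):} Requests appear over time at points of a known $n$-point metric space, and all of them must eventually be paired up. A pair costs the distance between its requests (the \textit{connection cost}) plus the time that each of them waited (the \textit{delay cost}). In MBPMD, every pair must consist of a positive and a negative request. An online algorithm is compared with the best solution in hindsight, on an input which is chosen without seeing the algorithm's random choices.

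\textbf{Background:} Emek et al.\ \cite{EKW} obtained the competitive ratio $O(\log^2n+\log\Delta)$ for MPMD, where $\Delta$ is the aspect ratio of the metric. Azar, Chiplunkar and Kaplan \cite{ACK} obtained $O(\log n)$ for both problems. They embed the metric into a random tree of logarithmic height, and on the tree they run one of two algorithms which buy edges when counters fill up. Their analysis for MPMD uses a charging map and a phase-by-phase comparison of parities, and the one for MBPMD uses an induction with five cases and a potential function. They also proved lower bounds of $\Omega(\sqrt{\log n})$ for MPMD and $\Omega(\log^{1/3}n)$ for MBPMD.

Ashlagi et al.\ \cite{Ashlagi} strengthened both lower bounds. They also gave another proof of the upper bound for MBPMD, by adapting the algorithm of Emek et al.\ and simplifying its analysis. Azar, Ren and Vainstein \cite{ARV} extended the upper bounds to concave delays, again using counters. Recently, Ahmadian et al.\ \cite{Ahmadian} (for MPMD) and Kuo \cite{Kuo} (for both problems) obtained deterministic $O(\log m)$-competitive algorithms, where $m$ is the number of requests. As $m$ is not bounded in terms of $n$, these results do not imply the $O(\log n)$ bound.

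\textbf{Our contributions:} The bounds in this paper are known; the proofs are, to our knowledge, new.
\begin{enumerate}
\item We prove the $O(\log n)$ upper bound for both problems at once (Theorem \ref{thm_ub}). In the earlier tree algorithms, the time at which an edge can be used depends on which requests have been pending, so the analysis has to track how the algorithm and the adversary drift apart. We fix these times before seeing any request. Then the algorithm's cost is at most the sum of what it would pay on each of the adversary's pairs in isolation (Lemma \ref{lem_pairs}), and it remains to analyze one pair (Lemma \ref{lem_onepair}).
\item We prove the lower bounds of \cite{Ashlagi}, and hence those of \cite{ACK} (Theorem \ref{thm_lb}). We issue each of several batches of requests on an independent coin toss, and superimpose the matchings which the algorithm makes with and without a given batch. This replaces the case analysis of consecutive phases in \cite{ACK} by a single count.
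\end{enumerate}
The only result that we use without proof is the tree embedding of Fakcharoenphol, Rao and Talwar \cite{FRT}, on which the earlier $O(\log n)$ bounds also rest.

Several ingredients are borrowed. The reduction to trees, with connection and delay costs accounted for separately, follows \cite{EKW,ACK}, and the height reduction is due to Bansal et al.\ \cite{BBMN}. Requests are also promoted up a tree in \cite{ARV,AGLSU}, under rules which depend on the input. Our algorithm can be viewed as an online, space-time version of bottom-up matching in a random hierarchical partition, a standard way of estimating the earth mover's distance \cite{Charikar,IT}. The lower bound instance is a variant of those in \cite{ACK,Ashlagi}, from which we take the shrinking batches on a line, their sizes, and the random polarities.

\textbf{Organization of the paper:} Section \ref{sec_prelim} fixes the notation. Sections \ref{sec_ub} and \ref{sec_lb} contain the upper and the lower bounds, and can be read independently. Section \ref{sec_rem} has some closing remarks.

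\section{Preliminaries}\label{sec_prelim}

Let $(S,d)$ be a metric space with $n\geq2$ points, known to the algorithm. An instance is a finite sequence of requests, where request $i$ is revealed at time $t_i$ at a point $p_i\in S$. In MPMD, the number of requests is even, and any two of them are \textit{compatible}. In MBPMD, half of the requests are positive and half are negative, and two requests are compatible if their polarities differ. A request is \textit{pending} from its arrival until it is matched. At any time $t$, the algorithm may match two compatible pending requests $i$ and $j$, at the cost $d(p_i,p_j)+(t-t_i)+(t-t_j)$. It must eventually match every request.

A \textit{solution} $\sol$ is a partition of the requests into compatible pairs. Its offline cost is $\sol_d+\sol_t$, where
\[\sol_d=\sum_{\{i,j\}\in\sol}d(p_i,p_j)\qquad\text{and}\qquad\sol_t=\sum_{\{i,j\}\in\sol}|t_i-t_j|.\]

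\begin{definition}[\cite{ACK}]
A randomized online algorithm is $(\beta,\gamma)$-\textit{competitive} if its expected cost on an instance is at most $\beta\cdot\sol_d+\gamma\cdot\sol_t$, for all instances and all their solutions $\sol$. It is $\alpha$-\textit{competitive} if it is $(\alpha,\alpha)$-competitive.
\end{definition}

In a rooted tree $T$ with edge lengths, $d_T$ denotes the path metric. For a non-root vertex $u$, we write $e_u$ for the edge from $u$ to its parent, and $d_u$ for its length. A vertex counts as its own ancestor. The \textit{height} of $T$ is the largest number of edges on a path from a vertex up to the root.

\begin{definition}
A rooted tree is \textit{dyadic} if every edge length is of the form $2^k$ with $k\in\mathbb{Z}$, and the lengths never decrease along a path towards the root.
\end{definition}

\section{The $O(\log n)$ Upper Bound}\label{sec_ub}

This section proves the main theorem of \cite{ACK}.

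\begin{theorem}\label{thm_ub}
On every $n$-point metric space, each of MPMD and MBPMD has a randomized $O(\log n)$-competitive online algorithm.
\end{theorem}

\subsection{Reduction to Tree Metrics}\label{subsec_reduction}

We need the following form of the usual tree embedding. It is obtained from the tree of \cite{FRT} by contracting one edge below each internal vertex; the few lines of proof are in Appendix \ref{app_a}.

\begin{lemma}\label{lem_embed}
For every $n$-point metric space $(S,d)$, there is a random dyadic tree $T$ with vertex set $S$ and height at most $\log_2n$ such that, for all $x,y\in S$, we always have $d(x,y)\leq d_T(x,y)$, and $\E[d_T(x,y)]\leq O(\log n)\cdot d(x,y)$.
\end{lemma}

The embedding stretches distances but leaves time alone. On the tree we can therefore afford to lose a constant factor against the connection cost of a solution, and a factor proportional to the height against its delay cost.

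\subsection{One Algorithm for MPMD and MBPMD on Trees}

Let $T$ be a dyadic tree of height $h$, and let $D$ be its largest edge length. The algorithm draws a single number $\theta$ uniformly from $[0,D)$. The \textit{ticks} of a non-root vertex $u$ are the times in $\theta+d_u\mathbb{Z}$; the root has no ticks. Since $T$ is dyadic, a tick of a vertex is also a tick of each of its children. The algorithm places each request at its point when it arrives, and follows two rules.
\begin{description}
\item[Move:] At each tick of $u$, move all pending requests at $u$ to the parent of $u$.
\item[Match:] Whenever two compatible pending requests are at the same vertex, match them.
\end{description}
The moves are only bookkeeping, and take no time. Simultaneous events are processed one at a time: first the arrivals, and then the ticks, with children before parents. After each event, the Match rule is applied as long as possible.

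For the analysis, give each request $i$ a \textit{token}, which appears at $p_i$ at time $t_i$ and obeys the Move rule forever, even after $i$ is matched. A pending request is always located at its token. Two tokens \textit{meet} when they are first at the same vertex. \emph{Tokens which have met never separate}, and any two tokens meet eventually, at the root if not earlier. Let $c(i,j)$ be the total time waited plus the total distance traveled by the tokens of $i$ and $j$ until they meet. This quantity does not depend on the other requests.

\begin{lemma}\label{lem_pairs}
For every $\theta$ and every solution $\sol$, the algorithm matches all requests, and its cost is at most $\sum_{\{i,j\}\in\sol}c(i,j)$.
\end{lemma}

\begin{proof}
Call a token \textit{single} if it has not yet met the token of its partner in $\sol$. We claim that between events, every vertex holds at most as many pending requests as single tokens.

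Let $G$ be the set of requests whose tokens are at the vertex. Since tokens never separate, the requests of $G$ which are not pending are matched to each other by the algorithm, and the requests of $G$ whose tokens are not single are matched to each other by $\sol$. This gives two matchings in the compatibility graph on $G$, and the first is maximal by the Match rule. That graph is complete or complete bipartite, so every maximal matching in it is maximum. The claim follows. In particular, nothing is pending once all tokens have reached the root.

Now charge each pending request for the time it waits and the distance it travels. This covers the algorithm's cost by the triangle inequality, because two requests are matched only after traveling to the same vertex. Charging each single token in the same way gives exactly $\sum_{\{i,j\}\in\sol}c(i,j)$. Everything at a vertex waits together and moves together, so by the claim, the first total is at most the second.
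\end{proof}

\begin{lemma}\label{lem_onepair}
For any two requests $i$ and $j$, we have $\E[c(i,j)]\leq3\,d_T(p_i,p_j)+(6h+1)\,|t_i-t_j|$.
\end{lemma}

\begin{proof}
Let $\tau=t_j-t_i\geq0$, and let $\ell$ be the total distance traveled by the two tokens until they meet. A token waits at a non-root vertex $u$ for at most $d_u$ time units, and then travels the distance $d_u$. The token which reaches the meeting vertex second does not wait there before the meeting, so its waiting time is at most $\ell$. The two waiting times differ by exactly $\tau$. Hence
\[c(i,j)\leq\ell+\ell+(\ell+\tau)=3\ell+\tau.\]

It remains to bound $\E[\ell]$. Each edge between $p_i$ and $p_j$ is crossed by just one of the tokens, and these edges contribute at most $d_T(p_i,p_j)$. Any other edge which they cross is $e_u$ for one of the at most $h$ non-root common ancestors $u$ of $p_i$ and $p_j$. A tick of $u$ is a tick of all vertices below $u$, and these are processed first. So each token leaves $u$ at the first tick of $u$ at or after the arrival of its request. Unless $u$ has a tick in $[t_i,t_j)$, the two tokens thus leave $u$ together, and $e_u$ contributes nothing to $\ell$. Since $\theta$ is uniform modulo $d_u$, such a tick exists with probability at most $\tau/d_u$, and then $e_u$ contributes at most $2d_u$. Therefore $\E[\ell]\leq d_T(p_i,p_j)+2h\tau$.
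\end{proof}

Summing Lemma \ref{lem_onepair} over the pairs of $\sol$ and applying Lemma \ref{lem_pairs} gives the guarantee on trees.

\begin{theorem}\label{thm_tree}
On a dyadic tree of height $h$, the algorithm is $(3,6h+1)$-competitive for both MPMD and MBPMD.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_ub}]
Sample $T$ from Lemma \ref{lem_embed}, and run the algorithm on $T$. As $d\leq d_T$, its true cost is at most its cost in $T$. By Theorem \ref{thm_tree}, for every solution $\sol$, the expected cost is at most
\[3\,\E[\sol_{d_T}]+(6\log_2n+1)\cdot\sol_t\leq O(\log n)\cdot(\sol_d+\sol_t).\qedhere\]
\end{proof}

\section{The Lower Bounds}\label{sec_lb}

We next prove the lower bounds of \cite{Ashlagi}, which imply those of \cite{ACK}.

\begin{theorem}\label{thm_lb}
On $n$ equally spaced points of a line, every randomized online algorithm has competitive ratio $\Omega(\log n/\log\log n)$ for MPMD, and $\Omega(\sqrt{\log n/\log\log n})$ for MBPMD.
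\end{theorem}

Assume $n\geq4$, and let $L$ be the largest even integer with $L^L\leq n$, so that $L=\Theta(\log n/\log\log n)$. Scaling space and time by the same factor, we may assume that the metric contains all multiples of $L^{-L}$ in $(0,1]$. For $0\leq k\leq L$, put $n_k=L^{L-k}$ and $a_k=1/(Ln_k)$. The random instance is generated as follows, independently for $k=0,\ldots,L-1$.
\begin{enumerate}
\item \textit{Batch $k$} consists of one request at each of the points $1/n_k,2/n_k,\ldots,1$. For MBPMD, its polarities alternate from left to right, starting with a uniformly random one.
\item With probability $1/2$, batch $k$ is issued at time $a_k$. Otherwise it is omitted.
\end{enumerate}
Every batch has even size, so the instance is feasible. \textit{Phase $k$} is the time interval $[a_k,a_{k+1})$, whose length is $(L-1)/(Ln_k)\geq1/(2n_k)$.

\begin{lemma}\label{lem_adv}
The expected optimal cost is at most $2$ for MPMD, and at most $1+\sqrt{L}$ for MBPMD.
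\end{lemma}

\begin{proof}
The offline delay cost of any solution is at most the sum of all arrival times, which is at most $\sum_{k<L}n_ka_k=1$. For MPMD, pairing consecutive requests from left to right has connection cost at most $1$. For MBPMD, pair the $j$th positive request from the left with the $j$th negative one, for every $j$. Let $\csur(x)$ be the sum of the polarities $\pm1$ of the requests in $[0,x]$. Exactly $|\csur(x)|$ pairs have just one request in $[0,x]$, so the connection cost is $\int_0^1|\csur(x)|\,dx$. The $L$ batches contribute independent terms to $\csur(x)$, each with mean zero and values in $\{-1,0,1\}$. Hence $\E|\csur(x)|\leq(\E[\csur(x)^2])^{1/2}\leq\sqrt{L}$.
\end{proof}

\begin{lemma}\label{lem_phase}
Every deterministic online algorithm pays at least $1/4$ in expectation during each phase.
\end{lemma}

\begin{proof}
Fix the input before phase $k$, and the polarities of batch $k$. Let $P$ be the set of requests pending just before the phase, and let $B$ be batch $k$. The phase has two equally likely runs: run $0$ without $B$, and run $1$ with $B$. We show that their costs add up to at least $1/2$. Let $M_0$ and $M_1$ be the matchings made during the phase in the two runs. Let $U_0\subseteq P$ and $U_1\subseteq P\cup B$ be the sets of requests which they leave unmatched, and put $q=|U_0|+|U_1|$. The two delay costs add up to at least $q/(2n_k)$.

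Superimpose $M_0$ and $M_1$ to get a multigraph on $P\cup B$. All degrees are at most $2$, and those in $B$ are at most $1$. So each request of $B$ is an end of a component which is a path, possibly with no edges. Unless this path joins two distinct requests of $B$, its other end (or its only vertex) lies in $U_0\cup U_1$. Thus at least $(n_k-q)/2$ disjoint paths join two distinct requests of $B$, and each of them has length at least $1/n_k$. The two connection costs therefore add up to at least $(n_k-q)/(2n_k)$, and the total is at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lb}]
A randomized algorithm is a distribution over deterministic ones, so by Lemma \ref{lem_phase}, its expected cost on the random instance is at least $L/4$. By Lemma \ref{lem_adv}, its competitive ratio is at least $L/8$ for MPMD, and at least $L/(4+4\sqrt{L})\geq\sqrt{L}/8$ for MBPMD.\footnote{Allowing an additive constant in the definition of competitiveness does not help. Start independent copies of the instance at times $0,1,2,\ldots$. Both bounds add up over the copies, since Lemma \ref{lem_phase} holds for any set $P$.}
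\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec_rem}

We close with one limitation of the proof, and one question which it leaves open.
\begin{enumerate}
\item The tree algorithms of \cite{ACK} are deterministic and work on arbitrary weighted trees. Ours is randomized and needs a dyadic tree, so we do not reprove those intermediate results. Nothing is lost in Theorem \ref{thm_ub}, where the tree is random anyway, and is dyadic by construction.
\item A gap remains between Theorems \ref{thm_ub} and \ref{thm_lb}, and it is much wider for MBPMD. Our upper bound treats the two problems identically, while our lower bound treats them differently only in Lemma \ref{lem_adv}. Do they have the same competitive ratio, up to a constant factor?
\end{enumerate}

\appendix
\section{Appendix: Proof deferred from Section \ref{subsec_reduction}}\label{app_a}

We use the following theorem; a textbook account is in \cite[Section 8.5]{WS}. It is usually stated with the leaves at level $0$, after rescaling the metric. Rescaling by a power of two only shifts the levels.

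\begin{theorem}[Fakcharoenphol, Rao and Talwar \cite{FRT}]\label{thm_frt}
For every $n$-point metric space $(S,d)$, there is a random rooted tree $H$ with leaf set $S$ such that, for all $x,y\in S$, we always have $d(x,y)\leq d_H(x,y)$, and $\E[d_H(x,y)]\leq O(\log n)\cdot d(x,y)$. The vertices of $H$ are arranged in levels indexed by consecutive integers, with all leaves in the lowest level. A vertex of level $k$ is joined to its children, which have level $k-1$, by edges of length $2^k$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem_embed}]
Following the idea of \cite{BBMN}, at each internal vertex of $H$, contract the edge to one child having the most leaves in its subtree. Multiply the surviving lengths by $4$, and call the result $T$. Each vertex of $T$ contains exactly one leaf of $H$, so we may identify the vertex set with $S$. The tree $T$ is dyadic. Going up a surviving edge of $H$ at least doubles the number of leaves in the subtree, so $T$ has height at most $\log_2n$.

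Clearly $d_T\leq4d_H$, which gives the bound on $\E[d_T(x,y)]$. Finally, let $x\neq y$ have their lowest common ancestor in $H$ at level $k$. At least one of the two top edges of the path between them survives, and so
\[d_T(x,y)\geq4\cdot2^k=2\,(2^k+2^{k-1}+\cdots)\geq d_H(x,y)\geq d(x,y).\qedhere\]
\end{proof}

\end{document}
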